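\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newcommand{\mg}{\mathfrak g}
\newcommand{\mk}{\mathfrak k}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ml}{\mathfrak l}
\newcommand{\ma}{\mathfrak a}
\newcommand{\mb}{\mathfrak b}
\newcommand{\mc}{\mathfrak c}
\newcommand{\mh}{\mathfrak h}
\newcommand{\mn}{\mathfrak n}
\newcommand{\ms}{\mathfrak s}
\newcommand{\mt}{\mathfrak t}
\newcommand{\muu}{\mathfrak u}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{{\rm d}}
\newcommand{\Id}{{\rm Id}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lm}[teo]{Lemma}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{definition}
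\newtheorem{remark}[teo]{Remark}

\begin{document}

\title{Conformal Killing tensors on normal homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study symmetric conformal Killing tensors of arbitrary degree on compact homogeneous spaces, without any invariance assumption. We prove that on a normal homogeneous space of dimension at least $3$ each of them is the sum of a Killing tensor and a multiple of the metric, unless the space is the quotient of a round sphere by a group of odd order, in which case the statement fails. The same conclusion is obtained for every naturally reductive left-invariant metric on a compact simple Lie group of rank at least $2$. Explicit tensors on Berger spheres show that it does not extend to all naturally reductive spaces.
\end{abstract}

\maketitle

\section{Introduction}

Symmetric Killing tensors are the first integrals of the geodesic flow which are polynomial in the momenta, and conformal Killing tensors are their conformally invariant counterpart. Both became prominent in general relativity through the work of Walker and Penrose \cite{WP}. In Riemannian geometry, conformal Killing tensors occur as symbols of the higher symmetries of the Laplacian \cite{Ea} and in tensor tomography \cite{DS}. A general account was given by Heil, Moroianu and Semmelmann \cite{HMS}.

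If one adds to a Killing tensor the symmetric product of the metric with an arbitrary tensor, the result is conformal Killing. The conformal Killing tensors obtained in this way are said to be of Killing type (see Definition~\ref{def:ck}), and a basic problem is to decide which manifolds carry other ones. On compact homogeneous manifolds the answer in degree $1$ is classical: a conformal vector field is Killing unless the manifold is a round sphere. This goes back to Goldberg and Kobayashi \cite{GK}, and follows from the theorem of Lelong-Ferrand \cite{LF} and Obata \cite{Ob}. The latter concerns groups of transformations of the manifold, and gives no information in higher degree.

The results available in higher degree require some restriction on the curvature or on the tensors. On closed manifolds of non-positive curvature, trace-free conformal Killing tensors are parallel \cite{DS}, \cite{HMS}. Criteria for a given tensor to be of Killing type were found by Gover, Kress and Leistner \cite{GKL} and by Goodwin, Gover and Leistner \cite{GGL}. On Lie groups, del Barco and Moroianu \cite{dBM} proved that the \emph{left-invariant} conformal Killing tensors are of Killing type for several classes of metric Lie algebras, including the $2$-step nilpotent ones. The analogous problem for exterior $2$-forms on compact symmetric spaces was solved by Moroianu and Semmelmann \cite{MS}, the exceptions being the spheres and the complex and quaternionic projective spaces.

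Killing tensors themselves are now much better understood on symmetric spaces. Matveev and Nikolayevsky \cite{MN} found that they need not be polynomials in Killing vector fields. Nienhaus \cite{Ni} described them on compact Lie groups with bi-invariant metric, by turning the Killing equation into an algebraic one in each representation, and Jentsch \cite{Je} treated symmetric spaces by means of the normalization of the image of the moment map.

The aim of this paper is to solve the above problem, in all degrees, for compact normal homogeneous spaces. This class contains the compact symmetric spaces, the compact isotropy irreducible spaces, and all flag and Stiefel manifolds with their standard metrics. In Theorem~\ref{teo:normal} we prove that such a space, of dimension at least $3$, carries a conformal Killing tensor which is not of Killing type if and only if it is the quotient of a round sphere by a group of odd order. In Theorem~\ref{teo:groups} we show that there is no such tensor for any naturally reductive left-invariant metric on a compact simple Lie group of rank at least $2$. In particular, these metric Lie algebras are of Killing type in the sense of \cite{dBM}.

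We work in one representation at a time, as in \cite{Ni}. The problem is then to extend a solution of a linear algebraic equation from the complex null cone to the whole complexified tangent space. For this we use a basis of covariants which generalizes the one of Kostant \cite{Ko} and comes from Knop's theory of the moment map \cite{Kn}, and we control the set where this basis degenerates on the null cone through a theorem of Vinberg \cite{Vi}.

\section{Preliminaries: the rank of a compact homogeneous space}\label{sec:prel}

In this section we fix the class of metrics under consideration and collect some facts on the adjoint orbits which meet the isotropy representation. These facts belong to the theory developed by Knop \cite{Kn}; we prove them in the form needed later.

Let $G$ be a compact connected Lie group, $K$ a closed subgroup and $M=G/K$. \emph{We always assume that $n:=\dim M\geq 3$.} Fix an $\Ad$-invariant inner product $\langle\cdot,\cdot\rangle$ on $\mg$, extended bilinearly to $\mg_\C$, and put $\mm:=\mk^\perp$, so that ${\rm T}^*M=G\times_K\mm$. Let $\Phi$ be a symmetric $G$-equivariant endomorphism of $\mg$ such that
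\begin{equation}\label{eq:q}
q(x):=\langle \Phi x,x\rangle
\end{equation}
is positive definite on $\mm$. Then $q|_\mm$ is the dual of an invariant Riemannian metric on $M$. Its energy is the composition of $q/2$ with the moment map $[a,x]\mapsto \Ad_ax$, so its geodesic flow reads
\begin{equation}\label{eq:flow}
[a,x]\longmapsto [a\exp(t\Phi x),x].
\end{equation}
These metrics are naturally reductive, and those with $\Phi=\Id$ are called \emph{normal}. Note that $[x,\Phi x]=\Phi[x,x]=0$.

Denote by $\mg_x$ and $\mk_x$ the centralizers of $x$ in $\mg$ and $\mk$ (in $\mg_\C$ and $\mk_\C$ if $x$ is complex). Choose $x_0\in\mm$ at which the dimensions of both attain their minimum over $\mm_\C$, and set
\[
\ml:=\mg_{x_0},\qquad \ml_0:=\mk_{x_0}=\mk\cap\ml,\qquad \ma:=\ml\cap\ml_0^\perp,\qquad r:=\dim\ma .
\]
The number $r$ is the \emph{rank} of $G/K$. It is positive, since $\ma$ is the orthogonal projection of $\mm$ to $\ml$ and thus contains $x_0$, which we may take non-zero. Let $L$ be the centralizer of $x_0$ in $G$, which is connected.

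\begin{lm}\label{lm:local}
One has $[\ml,\ml]\subset\ml_0$, so $\ma$ is central in $\ml$. Moreover, on a connected neighbourhood of $x_0$ in $\mm_\C$ there are a holomorphic submersion $\lambda$ to $\ma_\C$ and a holomorphic map $h$ to $G_\C$ such that
\[
x=\Ad_{h(x)}\lambda(x),\qquad \Ad_{h(x)}\ml_0\subset\mk_\C .
\]
\end{lm}

\begin{proof}
For $y\in\mm$, the skew-symmetric form $\langle x_0+ty,[\cdot,\cdot]\rangle$ has maximal rank at $t=0$, where its kernel is $\ml$. Its derivative therefore vanishes on $\ml\times\ml$. This gives $[\ml,\ml]\perp\mm$, which is the first assertion.

Since $\mg=[\mg,x_0]\oplus\ml$, the inverse function theorem allows us to write each $x\in\mm$ close to $x_0$ as $\Ad_{h(x)}\lambda(x)$, where $h(x)\in G$ and $\lambda(x)\in\ml$ are real analytic, $h(x_0)=e$ and $\lambda(x_0)=x_0$. The centralizer of $\lambda(x)$ is contained in $\ml$, hence equal to $\ml$ by minimality. Applying the first assertion at $x$, we see that $\Ad_{h(x)}^{-1}\mk_x$ is the Lie algebra of a closed subgroup of $L$ containing $[L,L]$. There are countably many such Lie algebras and this one depends continuously on $x$, so it equals $\ml_0$. As $x\perp\mk_x$, it follows that $\lambda(x)\in\ma$. The differential of $\lambda$ at $x_0$ is the projection of $\mm$ to $\ml$, whose image is $\ma$. It remains to extend $h$ and $\lambda$ holomorphically.
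\end{proof}

Let $\muu\subset\mg_\C$ be the sum of the eigenspaces of $\ad_{x_0}$ with eigenvalue in $i\R_{>0}$, let $N:=\dim\muu$, and let $P\subset G_\C$ be the parabolic subgroup with Lie algebra $\ml_\C\oplus\muu$. The adjoint orbits which meet $\mm_\C$ have dimension at most $2N$. We call $x\in\mm_\C$ \emph{regular} if its orbit has dimension $2N$, and we denote by $\Sigma\subset\mm_\C$ the closed cone of non-regular elements. The set $\ma^\circ$ of elements of $\ma_\C$ with centralizer $\ml_\C$ is the complement of finitely many complexified real hyperplanes.

Consider the smooth variety
\[
Y:=G_\C\times_P(\ma_\C\oplus\muu),
\]
with the projective map $\nu:Y\to\mg_\C$, $[a,y]\mapsto\Ad_ay$, and the projection $\pi:Y\to\ma_\C$. The fibers $Y_\lambda:=\pi^{-1}(\lambda)$ are irreducible of dimension $2N$. They are affine bundles over $G_\C/P$ modelled on $Y_0={\rm T}^*(G_\C/P)$. For $\lambda\in\ma^\circ$ the group $\exp\muu$ acts simply transitively on $\lambda+\muu$, whence
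\begin{equation}\label{eq:Y0}
\pi^{-1}(\ma^\circ)\simeq G_\C/L_\C\times\ma^\circ,\qquad \nu(hL_\C,\lambda)=\Ad_h\lambda .
\end{equation}
The map $(\nu,\pi)$ is a proper injective immersion of this open set into $\mg_\C\times\ma^\circ$, that is, a closed embedding.

Let $\chi:\mg_\C\to\mg_\C/\!/G_\C$ be the adjoint quotient. Recall that two elements have the same image if and only if their semisimple parts are conjugate, that $\chi$ is finite on $\ma_\C$, and that each fiber of $\chi$ is a finite union of orbits, all of even dimension. The variety
\begin{equation}\label{eq:fp}
\{(x,\lambda)\in\mm_\C\times\ma_\C:\ \chi(x)=\chi(\lambda)\}
\end{equation}
is finite over $\mm_\C$. The Zariski closure $Z$ of the graph of the map $\lambda$ of Lemma~\ref{lm:local} is thus one of its irreducible components. It projects onto $\mm_\C$ and dominates $\ma_\C$.

\begin{lm}\label{lm:Z}
If $(x,\lambda)\in Z$ and $\lambda\in\ma^\circ$, then $x=\Ad_h\lambda$ for some $h\in G_\C$. In particular $x$ is regular. Furthermore, $\Ad_h\ml_0\subset\mk_x$.
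\end{lm}

\begin{proof}
The semisimple part of $x$ is conjugate to $\lambda$. If the nilpotent part were non-zero, we would have $\dim\mg_x<\dim\ml$, which is excluded. By \eqref{eq:Y0}, the coset $hL_\C$ depends algebraically on $(x,\lambda)$. Since $\ml_0$ is an ideal of $\ml$, the inclusion $\Ad_h\ml_0\subset\mk_\C$ is a closed condition on this coset, and it holds on a Zariski dense set by Lemma~\ref{lm:local}. Finally, $\Ad_h\ml_0$ commutes with $x$.
\end{proof}

For a closed algebraic subset $D\subset\ma_\C$ we write $\mm(D):=\{x\in\mm_\C:\chi(x)\in\chi(D)\}$.

\begin{lm}\label{lm:dim}
For every such $D$,
\[
\dim\mm(D)\le\dim D+n-r,\qquad \dim(\mm(D)\cap\Sigma)\le\dim D+n-r-1 .
\]
In particular, $\dim\Sigma\le n-2$.
\end{lm}

\begin{proof}
Let $B\subset P$ be a Borel subgroup of $G_\C$, let $\mn=\mb^\perp$ be the nilpotent radical of its Lie algebra, and put $X:=G_\C/K_\C$. We first find a large $B$-orbit in $X$. If $y\in\mk_\C$ lies in $\ml_\C\oplus\muu$, then
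\[
0=\langle x_0,[y,\bar y]\rangle=\langle[x_0,y],\bar y\rangle,
\]
and by the definition of $\muu$ this forces $y\in\ml_\C$. Hence $\mb\cap\mk_\C=\mb\cap(\ml_0)_\C$, which is a complement of $\ma_\C\oplus\muu$ in $\mb$. The $B$-orbit of the origin of $X$ thus has codimension $c:=n-N-r$.

A theorem of Vinberg \cite{Vi} states that, in an irreducible variety acted on by a connected reductive group, the minimal codimension of the orbits of a Borel subgroup cannot increase when passing to an irreducible subvariety stable under this subgroup. Consequently, the union of the $j$-dimensional $B$-orbits in $X$ has dimension at most $j+c$, for every $j$. The union of the conormal bundles of all $B$-orbits therefore has dimension at most $n+c$. This union is the preimage of $\mn$ under the moment map ${\rm T}^*X=G_\C\times_{K_\C}\mm_\C\to\mg_\C$.

Let $\mathcal O\subset\chi^{-1}(\chi(0))$ be a nilpotent orbit meeting $\mm_\C$. By equivariance, the fibers of the moment map over $\mathcal O$ have dimension $n+\dim(\mathcal O\cap\mm_\C)-\dim\mathcal O$. Since $\dim(\mathcal O\cap\mn)=\frac12\dim\mathcal O$ by \cite[Theorem 3.3.7]{CG}, we obtain
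\[
\dim(\mathcal O\cap\mm_\C)\le c+\tfrac12\dim\mathcal O=n-r-\left(N-\tfrac12\dim\mathcal O\right).
\]
So the fiber through $0$ of $\chi|_{\mm_\C}$ has dimension at most $n-r$, and that of $\chi|_\Sigma$ has dimension at most $n-r-1$. The local dimension of the fibers is upper semicontinuous and invariant under dilations, so the same bounds hold for all fibers. This gives the two inequalities. The last assertion follows since $\Sigma\subset\mm(\ma_\C\setminus\ma^\circ)$ by Lemma~\ref{lm:Z}.
\end{proof}

\section{Conformal Killing tensors on homogeneous spaces}

We now recall the notion of conformal Killing tensor, translate our problem into an algebraic one, and solve the latter under two conditions on $\ma$ and $\Phi$.

A symmetric $p$-tensor on a Riemannian manifold is identified with a function on the cotangent bundle which is a homogeneous polynomial of degree $p$ on each fiber. The metric corresponds to the squared norm, which we still denote by $q$. The symmetrized covariant derivative $\dd T$ of a tensor $T$ corresponds to its derivative along the geodesic flow.

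\begin{defi}[\cite{HMS}, \cite{dBM}]\label{def:ck}
A symmetric tensor $T$ is {\em Killing} if $\dd T=0$, and {\em conformal Killing} if $\dd T=qS$ for some symmetric tensor $S$. It is {\em of Killing type} if $T=T'+qR$, where $T'$ is a Killing tensor and $R$ is a symmetric tensor.
\end{defi}

We say that a manifold is of Killing type if all its conformal Killing tensors are. It makes no difference whether the tensors are real or complex valued. Both the conformal Killing equation and the property of being of Killing type only involve the trace-free part of $T$, and in dimension at least $3$ the trace-free conformal Killing tensors of a given degree form a finite-dimensional space \cite{DS}, \cite{HMS}. By averaging, the quotient of a manifold of Killing type by a finite group of isometries acting freely is again of Killing type.

Let $M=G/K$ be as in Section~\ref{sec:prel} and consider the null cone
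\[
Q:=\{x\in\mm_\C:\ q(x)=0\}.
\]
Since $n\ge3$, this is an irreducible normal variety of dimension $n-1$, whose ideal is generated by $q$. In what follows $V$ denotes a finite-dimensional complex representation of $G$, extended to $G_\C$.

\begin{pro}\label{pro:red}
Suppose that for every $V$, each $K$-equivariant polynomial map $u:\mm_\C\to V$ with
\begin{equation}\label{eq:ck}
(\Phi x)\cdot u(x)=0\quad\mbox{ for all }x\in Q
\end{equation}
coincides on $Q$ with a polynomial map $u'$ satisfying
\begin{equation}\label{eq:k}
(\Phi x)\cdot u'(x)=0\quad\mbox{ for all }x\in\mm_\C .
\end{equation}
Then $M$ is of Killing type.
\end{pro}

\begin{proof}
Let $E$ be the $G$-module of complex trace-free conformal Killing $p$-tensors, let $V:=E^*$, and define $u(x)(T):=T([e,x])$. Then $T([a,x])=(a\cdot u(x))(T)$, so $u$ is $K$-equivariant, and it satisfies \eqref{eq:ck} by \eqref{eq:flow}. Take $u'$ as in the statement. After averaging over $K$ and taking the homogeneous component of degree $p$, we may assume that $u'$ is equivariant and homogeneous. Then $u=u'+qv$ with $v$ equivariant. For $T\in E$, the functions $T'([a,x]):=(a\cdot u'(x))(T)$ and $R([a,x]):=(a\cdot v(x))(T)$ are symmetric tensors with $T=T'+qR$, and $\dd T'=0$ by \eqref{eq:k}.
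\end{proof}

The next result supplies solutions of \eqref{eq:k}. For trivial $K$ it is due to Kostant \cite{Ko}. In general it is a form of Knop's description of the normalized moment map \cite{Kn}, and the group $W_0$ in the proof is his little Weyl group. We write $G_x$ for the stabilizer of $x$ in $G_\C$, and $K^0$ for the identity component of $K$.

\begin{pro}\label{pro:cov}
For every $V$ there exist $K^0$-equivariant polynomial maps $F_1,\dots,F_d:\mm_\C\to V$ satisfying \eqref{eq:k} and such that, for each regular $x$, the vectors $F_1(x),\dots,F_d(x)$ are linearly independent and their span contains $V^{G_x}$.
\end{pro}

\begin{proof}
We first construct the maps on $Y$. Let $A:=\C[Y]$, graded by the degree along the fibers of $Y\to G_\C/P$, and let $C:=\Mor_G(Y,V)=(A\otimes V)^G$ be the module of equivariant morphisms. The variety $Y_0$ has a dense orbit and trivial canonical bundle, and $\nu|_{Y_0}$ is generically finite, so ${\rm H}^i(Y_0,\mathcal O)=0$ for $i>0$ by the Grauert--Riemenschneider theorem (see \cite{Br}). The powers of the ideal of $Y_0$ filter $\mathcal O_Y$ with quotients ${\rm Sym}^j\ma_\C^*\otimes\mathcal O_{Y_0}$, and this filtration is finite in each degree. The vanishing then shows that the associated graded ring of $A$ is $\C[\ma_\C]\otimes\C[Y_0]$. Thus $C$ is a free $\C[\ma_\C]$-module of finite rank, $C/\ma_\C^*C=\Mor_G(Y_0,V)$, and homogeneous elements $F_1,\dots,F_d$ form a basis of $C$ as soon as they restrict to a basis of $\Mor_G(Y_0,V)$.

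The leading term of $F_i$ along the fibers of the affine bundle $Y_\lambda$ is $F_i|_{Y_0}$. By induction on the degree, the $F_i$ therefore restrict to a basis of $\Mor_G(Y_\lambda,V)$ for every $\lambda$. Suppose now that $y\in Y_\lambda$ and that the orbit $\mathcal O$ of $x:=\nu(y)$ has dimension $2N$. Then the orbit of $y$ is dense in $Y_\lambda$, and its stabilizer has Lie algebra $\mg_x$. We claim that
\begin{equation}\label{eq:star}
\begin{gathered}
\mbox{the $F_i(y)$ are linearly independent, they are annihilated by $\mg_x$,}\\
\mbox{and their span contains $V^{G_x}$.}
\end{gathered}
\end{equation}
Only the last point needs an argument. A vector of $V^{G_x}$ defines an equivariant map on $\mathcal O$. As the boundary of $\mathcal O$ has codimension at least $2$, this map extends to the normalization of $\overline{\mathcal O}=\nu(Y_\lambda)$. It thus pulls back to an element of $\Mor_G(Y_\lambda,V)$, which proves the claim.

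Next we transfer these maps to a finite cover of $\mm_\C$. Since $\nu$ is projective and $Y$ is smooth, $A$ is the integral closure of $\nu^*\C[\mg_\C]$ in the function field of $Y$, and the map $Y\to\bar Y:=\Spec A$ is onto. The maps $\nu$, $\pi$ and $F_i$ factor through $\bar Y$, so \eqref{eq:star} also holds for points of $\bar Y$. The finite group $W:={\rm N}_G(\ma)/L$ acts on the open set \eqref{eq:Y0} by
\[
w\cdot(hL_\C,\lambda)=(hw^{-1}L_\C,w\lambda).
\]
This action preserves $\nu$ and commutes with $G_\C$ and with dilations. It therefore induces actions on $\bar Y$ and on the graded space $C$.

For generic $\lambda\in\ma_\C$, the elements of $\ma_\C$ conjugate to $\lambda$ form one free $W$-orbit, as one sees by including $\ma$ in a Cartan subalgebra. Let $W_0\subset W$ be the stabilizer of the component $Z$ of \eqref{eq:fp} and let $\hat Z$ be the normalization of $Z$. The map $\hat Z/W_0\to\mm_\C$ is finite and birational, hence an isomorphism. The connected group $K^0_\C$ also preserves $Z$, acting on the first factor. By Lemma~\ref{lm:Z} and \eqref{eq:Y0} we have a rational map $(\Ad_h\lambda,\lambda)\mapsto(hL_\C,\lambda)$ from $\hat Z$ to $\bar Y$. It pulls back the elements of $A$ to functions which are integral over $\C[\mm_\C]$, so it extends to a morphism
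\[
\varphi:\hat Z\longrightarrow\bar Y,
\]
equivariant under $W_0\times K_\C^0$, such that $\nu\circ\varphi$ is the projection to $\mm_\C$.

We claim that $W_0$ acts trivially on $C/\ma_\C^*C$. Let $\hat Z'\subset\hat Z$ be the preimage of $\mm_\C\setminus\Sigma$, and let $W_1$ be the normal subgroup of $W_0$ generated by the elements having a fixed point in $\hat Z'$. Then $W_0/W_1$ acts freely on the connected space $\hat Z'/W_1$, with quotient $\mm_\C\setminus\Sigma$. The latter is simply connected by Lemma~\ref{lm:dim}, so $W_1=W_0$. It thus suffices to consider an element $w$ fixing some $z\in\hat Z'$. For homogeneous $F\in C$, write $wF-F=\sum f_iF_i$ with homogeneous $f_i\in\C[\ma_\C]$. The left hand side vanishes at $\varphi(z)$, so all $f_i$ vanish at $\pi(\varphi(z))$ by \eqref{eq:star}. Being homogeneous, they vanish at $0$, and the claim follows.

Averaging a homogeneous basis of $C$ over $W_0$ does not change its restriction to $Y_0$, so we may choose the $F_i$ to be $W_0$-invariant. The maps $F_i\circ\varphi$ then descend to $K^0$-equivariant polynomial maps on $\mm_\C$. They have the required properties by \eqref{eq:star}, because $\Phi x\in\mg_x$ and the regular elements are dense.
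\end{proof}

By a \emph{weight} of $G/K$ we mean a real linear form $\mu$ on $\ml$ which vanishes on $\ml_0$ and such that $i\mu$ is the differential of a character of $L$. We can now prove our main criterion.

\begin{pro}\label{pro:crit}
Assume that
\begin{enumerate}
\item[(a)] $q$ does not vanish identically on any hyperplane of $\ma$;
\item[(b)] $\mu\circ\Phi$ is non-zero on $\ma$ for every non-zero weight $\mu$ of $G/K$.
\end{enumerate}
Then $M$ is of Killing type.
\end{pro}

\begin{proof}
Let $u:\mm_\C\to V$ be a $K$-equivariant polynomial map satisfying \eqref{eq:ck}. Since $[\ml,\ml]\subset\ml_0$, the subspace $V^{\ml_0}$ is the sum of $V^L$ and of the eigenspaces of $\ml$ corresponding to finitely many non-zero weights $\mu_j$. Let $D$ be the set of those $\lambda\in\ma_\C$ with $q(\lambda)=0$ for which either $\lambda\notin\ma^\circ$ or $\mu_j(\Phi\lambda)=0$ for some $j$. By (b), $D$ is the zero set of $q$ in a finite union of complexified real hyperplanes, so $\dim D\le r-2$ by (a).

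Let $x\in Q\setminus\mm(D)$ and choose $\lambda$ with $(x,\lambda)\in Z$. Then $q(\lambda)=q(x)=0$ and $\lambda\notin D$, so $\lambda\in\ma^\circ$. By Lemma~\ref{lm:Z}, $x=\Ad_h\lambda$ is regular and $\Ad_h\ml_0\subset\mk_x$. The equivariance of $u$ gives $\mk_x\cdot u(x)=0$, so $h^{-1}u(x)\in V^{\ml_0}$. By \eqref{eq:ck} this vector is annihilated by $\Phi\lambda$. As no $\mu_j(\Phi\lambda)$ vanishes, it belongs to $V^L$. In other words,
\begin{equation}\label{eq:inv}
u(x)\in V^{G_x}\quad\mbox{ for all }x\in Q\setminus\mm(D).
\end{equation}

We have also seen that $Q\cap\Sigma\subset\mm(D)$. Lemma~\ref{lm:dim} thus yields
\begin{equation}\label{eq:codim}
\dim\mm(D)\le n-2,\qquad\dim(Q\cap\Sigma)\le n-3 .
\end{equation}
The maps $F_i$ of Proposition~\ref{pro:cov} form a frame of a subbundle of the trivial bundle with fiber $V$ over $Q\setminus\Sigma$. By \eqref{eq:inv} and the first inequality, $u$ takes values in this subbundle on a dense set, hence everywhere. So $u=\sum f_iF_i$ for some regular functions $f_i$ on $Q\setminus\Sigma$. By the second inequality and the normality of $Q$, the $f_i$ extend to $Q$, and then to polynomials $\tilde f_i$ on $\mm_\C$. The map $u':=\sum\tilde f_iF_i$ satisfies \eqref{eq:k} and coincides with $u$ on $Q$, so Proposition~\ref{pro:red} applies.
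\end{proof}

\section{Conformal Killing tensors on compact simple Lie groups}

Our first application concerns left-invariant metrics. Let $S$ be a compact connected simple Lie group. By a theorem of D'Atri and Ziller \cite{DZ}, every naturally reductive left-invariant metric on $S$ has the following form. There are a bi-invariant inner product $\beta$ on $\ms$ and a closed connected subgroup $H$ such that the $\beta$-orthogonal splitting $\ms=\mh\oplus\mh^\perp$ is orthogonal for the metric, which equals $\beta$ on $\mh^\perp$ and is $\Ad_H$-invariant on $\mh$. Identifying $\ms^*$ with $\ms$ by means of $\beta$, the dual metric is then
\begin{equation}\label{eq:DZ}
\beta(x,x)+\beta(\Psi\pr x,\pr x),
\end{equation}
where $\pr$ is the projection onto $\mh$ and $\Psi$ is a symmetric $H$-equivariant endomorphism of $\mh$.

\begin{teo}\label{teo:groups}
For every naturally reductive left-invariant metric on a compact connected simple Lie group of rank at least $2$, all conformal Killing tensors are of Killing type. If the tensor is left-invariant, then the tensors $T'$ and $R$ in Definition~\ref{def:ck} can be chosen left-invariant.
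\end{teo}

\begin{proof}
If $H=S$, the metric is bi-invariant and can also be described with trivial $H$. We thus assume $H\ne S$. Replacing $H$ by a closed subgroup, which does not affect \eqref{eq:DZ}, we may further assume that the ideal $\Psi\mh$ generates a dense subgroup of $H$. Then $\Psi\mh$ is the sum of $[\mh,\mh]$ and of a central subspace whose exponential is dense in the connected center of $H$. Consequently, $\exp(\Psi\mt_H)$ is dense in $\exp(\mt_H)$ for every Cartan subalgebra $\mt_H$ of $\mh$.

Write $S=G/K$, where $G:=S\times H$ and $K$ is the diagonal copy of $H$, and endow $\mg$ with the inner product $\beta\oplus\beta$. Then $\mm=\{(x,-\pr x):x\in\ms\}$, and \eqref{eq:DZ} takes the form \eqref{eq:q} with $\Phi=\Id\oplus\Psi$.

A maximal torus of $S$ acts on $S/H$ with finite kernel, because $S$ is simple. The principal isotropy group of a torus action is its kernel, so some Cartan subalgebra of $\ms$ meets $\mh$ trivially. A generic element of this subalgebra has trivial centralizer in $\mh$, which shows that $\ml_0=0$. By Lemma~\ref{lm:local}, $\ml=\ma$ is abelian, so it is a Cartan subalgebra $\mt_S\oplus\mt_H$ of $\mg$.

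The form $q$ is positive definite on $\mt_S$, which has dimension at least $2$. This gives condition (a) of Proposition~\ref{pro:crit}. Condition (b) holds since $\exp(\Phi\ma)$ is dense in the torus $L$. This proves the first assertion, and the second one follows by averaging over left translations.
\end{proof}

\section{Conformal Killing tensors on normal homogeneous spaces}

Throughout this section, except in the final remark, we take $\Phi=\Id$. The discussion splits according to the rank of $G/K$.

\subsection{The case of higher rank} Here the criterion applies at once.

\begin{pro}\label{pro:higher}
A compact normal homogeneous space of dimension $n\ge3$ and rank $r\ge2$ is of Killing type.
\end{pro}

\begin{proof}
The form $q$ is positive definite on $\ma$ and the hyperplanes of $\ma$ are non-zero, so (a) holds. Condition (b) holds because $\ml=\ml_0\oplus\ma$ and weights vanish on $\ml_0$.
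\end{proof}

\subsection{The case of rank one} When $r=1$, condition (a) fails and all the elements of $Q$ are nilpotent. We begin by identifying the manifolds which can occur.

\begin{lm}\label{lm:rank1}
If $r=1$, then $M$ either has constant positive curvature, or is homothetic to one of the symmetric spaces $\C{\rm P}^k$, $\mathbb H{\rm P}^k$ $(k\ge2)$ and $\mathbb O{\rm P}^2$.
\end{lm}

\begin{proof}
We have $\ma=\R x_0$. Let $x\in\mm$ be non-zero and $(x,\lambda)\in Z$. Then $q(\lambda)\neq0$, so $\lambda\in\ma^\circ$. Since $x\in\mg_x\setminus\mk_x$, Lemma~\ref{lm:Z} gives
\begin{equation}\label{eq:const}
\dim\mk_x=\dim\ml_0\quad\mbox{ for all }x\in\mm\setminus\{0\}.
\end{equation}
Let $\mc$ be the orthogonal complement of $[\mk,x_0]$ in $\mm$. If $\dim\mc=1$, then $K$ is transitive on the unit sphere of $\mm$. In this case $M$ is two-point homogeneous, and the result follows from Wang's classification \cite{Wa}. Assume from now on that $\dim\mc\geq2$.

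By the slice theorem, $\ml_0$ acts trivially on $\mc$. Let $\mt_0$ be a Cartan subalgebra of $\ml_0$. Then $\mt_0\oplus\R x_0$ is a Cartan subalgebra of $\mg$, so the centralizer of $\mt_0$ is an orthogonal sum $\mt_0\oplus\ms$, where $\ms$ is a subalgebra of rank one. It contains $\mc$, whence $\ms\simeq\mathfrak{su}(2)$, and it is the sum of its intersections with $\mk$ and $\mm$. If there were a non-zero $y\in\ms\cap\mk$, then $\mc$ would be orthogonal to $y$ and to $[y,x_0]$, contradicting $\dim\mc\ge2$. Hence $\ms\subset\mm$. For $x\in\ms$ we get $\langle[\mk,x],\ms\rangle=\langle\mk,[x,\ms]\rangle=0$, and in particular $\mc=\ms$.

Together with \eqref{eq:const}, this shows that $\mk_x=\ml_0$ and $\mm=[\mk,x]\oplus\ms$ for every $x$ in the unit sphere $\mathbb S^2$ of $\ms$. If $L_0$ denotes the connected subgroup with Lie algebra $\ml_0$, the action map $K^0/L_0\times\mathbb S^2\to\mathbb S^{n-1}$ is therefore a covering, hence a diffeomorphism. A sphere is not a product of two closed manifolds of positive dimension, so $n=3$ and $\mm=\ms$. Thus $M$ is locally isometric to ${\rm SU}(2)$ with a bi-invariant metric, and has constant positive curvature.
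\end{proof}

\begin{pro}\label{pro:proj}
The symmetric spaces $\R{\rm P}^n$ $(n\ge3)$, $\C{\rm P}^k$, $\mathbb H{\rm P}^k$ $(k\ge2)$ and $\mathbb O{\rm P}^2$ are of Killing type.
\end{pro}

\begin{proof}
We write them as $G/K$, where $G$ is ${\rm SO}(n+1)$, ${\rm PSU}(k+1)$, ${\rm Sp}(k+1)$ and ${\rm F}_4$ respectively. The group $K^0$ is transitive on the unit sphere of $\mm$, so $r=1$ and $\dim\mk-\dim\ml_0=n-1$. By Lemma~\ref{lm:dim}, a generic $x\in Q$ is regular. Then $\dim\mk_x\ge\dim\ml_0=\dim\mg_x-1$, whence
\begin{equation}\label{eq:gx}
\mg_x=\mk_x\oplus\C x .
\end{equation}
In particular the $K_\C^0$-orbit of $x$ has dimension $n-1$ and is dense in $Q$.

We claim that every connected component of $G_x$ meets $K_\C$. We use the description of the centralizers of nilpotent elements in \cite[Sections 6.1 and 8.4]{CM}.

For $\C{\rm P}^k$, the group $G_x$ is the image in ${\rm PGL}(k+1,\C)$ of the group of invertible matrices commuting with $x$, so it is connected.

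For $\mathbb H{\rm P}^k$ one has $\mm_\C={\rm Hom}(\C^2,\C^{2k})$, and a generic element of $Q$ is an injective map with isotropic image. As an endomorphism of $\C^{2k+2}$, such an $x$ has rank $4$, while $x^2$ has rank $2$ and $x^3=0$. Its Jordan type is thus $(3,3,1^{2k-4})$, and $G_x$ has the connected reductive part ${\rm Sp}(2,\C)\times{\rm Sp}(2k-4,\C)$.

For $\mathbb O{\rm P}^2$ one has $\ml_0=\mathfrak{spin}(7)$. The proof of Proposition~\ref{pro:cov} shows that the orbit of $x$ is dense in $\nu(Y_0)$, so it is the Richardson orbit attached to a Levi subalgebra of type ${\rm B}_3$. This is the even orbit $\tilde{\rm A}_2$, whose stabilizers in ${\rm F}_4(\C)$ are connected.

For $\R{\rm P}^n$, the group $K$ is the stabilizer of a line $\R e_0$, and $x=e_0\wedge v$ for a null vector $v\perp e_0$. Its Jordan type is $(3,1^{n-2})$, and $G_x$ has two components. The second one contains the map which equals $-\Id$ on the span of $e_0,v,\bar v$ and is a real reflection on the orthogonal complement. This map belongs to $K$, so the claim is proved.

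Now let $u$ be a $K$-equivariant polynomial map satisfying \eqref{eq:ck}. By \eqref{eq:gx} and the claim, $u(x)\in V^{G_x}$. Proposition~\ref{pro:cov} gives $u(x)=\sum c_iF_i(x)$ for some constants $c_i$. Both $u$ and $u':=\sum c_iF_i$ are $K_\C^0$-equivariant, so they agree on the orbit of $x$, and hence on $Q$. We conclude by Proposition~\ref{pro:red}.
\end{proof}

The spherical space forms remain to be considered. We identify ${\rm T}^*\mathbb S^n$ with the set of pairs $(z,w)$ of orthogonal vectors of $\R^{n+1}$ with $|z|=1$. The geodesic equations are then $\dot z=w$ and $\dot w=-|w|^2z$.

\begin{pro}\label{pro:sphere}
Let $n\ge3$ and let $\Gamma\subset{\rm O}(n+1)$ be a finite group acting freely on $\mathbb S^n$. Then $\mathbb S^n/\Gamma$ is of Killing type if and only if $\Gamma$ has even order.
\end{pro}

\begin{proof}
If the order is even, $\Gamma$ contains an involution without fixed points, which must be $-\Id$. Then $\mathbb S^n/\Gamma$ is a quotient of $\R{\rm P}^n$, and Proposition~\ref{pro:proj} applies.

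Suppose that the order is odd. For every unit vector $v\in\R^{n+1}$ we have $\dd\langle v,w\rangle=-q\langle v,z\rangle$, so
\[
T:=\prod_{\gamma\in\Gamma}\langle\gamma v,w\rangle
\]
is a $\Gamma$-invariant conformal Killing tensor. It changes sign under the map $(z,w)\mapsto(-z,-w)$. For $w\ne 0$ this map is the geodesic flow at time $\pi/|w|$, so it preserves every Killing tensor. If $T$ were of Killing type, taking odd parts would show that $q$ divides $T$. This is impossible, since on a generic fiber $q$ is irreducible and $T$ is a non-zero product of linear forms.
\end{proof}

Lemma~\ref{lm:rank1} and Propositions~\ref{pro:higher},~\ref{pro:proj} and~\ref{pro:sphere} together give our main result.

\begin{teo}\label{teo:normal}
A compact connected normal homogeneous space of dimension $n\ge3$ carries a conformal Killing tensor which is not of Killing type if and only if it is homothetic to $\mathbb S^n/\Gamma$, where $\Gamma$ has odd order. In particular, the round sphere is the only simply connected one which does.
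\end{teo}

\begin{remark}
Theorem~\ref{teo:normal} is false for general naturally reductive metrics, in every odd dimension. On the unit sphere of $\C^{k+1}$, $k\geq1$, let $m:={\rm Re}\langle iz,w\rangle$ be the momentum of the Hopf action. For $0<a<1$, the function
\[
q=|w|^2-a^2m^2
\]
is the dual of a Berger metric, and has the form \eqref{eq:q} for $G={\rm U}(k+1)$. The geodesic equations read $\dot z=w-ia^2mz$ and $\dot w=-|w|^2z-ia^2mw$, with $m$ constant. Hence the complex $1$-tensors $\zeta_\pm:=w_1\pm iamz_1$ satisfy
\[
\dd\zeta_\pm=i(\pm a-a^2)\,m\,\zeta_\pm-qz_1 .
\]
If $a=(j-l)/(j+l)$ for some integers $j>l\ge1$, then $T:=\zeta_+^j\zeta_-^l$ is conformal Killing.

The geodesic flow is the composition of two commuting circle actions, namely the normalized round geodesic flow and the Hopf action, run with speeds $|w|$ and $-a^2m$. The ratio of these speeds is irrational on a dense set, so every Killing tensor is invariant under the Hopf action. Since $T$ has weight $j+l\ne0$ for this action and is not divisible by $q$, it is not of Killing type.

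Proposition~\ref{pro:crit} shows that a metric of the form \eqref{eq:q} with $r\geq3$ is of Killing type whenever $q$ is non-degenerate on $\ma$. We do not know the complete list of naturally reductive exceptions.
\end{remark}

\end{document}
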